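\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\inv}{\operatorname{inv}}

\begin{document}

\title{Specht modules and the homology of configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bigelow identified the $(n-2,2)$ representation of the Hecke algebra
with the image of a map from homology to relative homology.
We extend this to all partitions.
We also obtain every irreducible representation,
over every field and for every $q \neq 1$,
as the image of homology in Borel-Moore homology
for a local system of rank one.
Finally we settle Bigelow's conjecture
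that the irreducible representations can be built one row at a time.
It is true for partitions $\lambda$ of $n$ with $n \le 2\lambda_1+1$.
At every root of unity of order at least three,
it fails for a partition with $n = 2\lambda_1+2$.
\end{abstract}

\maketitle

\section{Introduction}

For generic $q$, Lawrence \cite{rL90}, \cite{rL96}
found the irreducible representations of the Hecke algebra
in the homology of configuration spaces of a punctured disk.
Bigelow \cite{sB02} gave a simple description of one of them.
He showed that the Specht module $S^{(n-2,2)}$
is the image of a map from homology to relative homology,
over any domain in which $q$ has a square root, $q^2 \neq 1$ and $q^3 \neq 1$.
He raised the problem of doing the same for all partitions.

In \cite{sB04} he proposed an inductive construction,
which uses a representation $V$ of one Hecke algebra as coefficients
and produces a representation $W$ of another.
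Let $\mu$ be the partition obtained by deleting the first row of $\lambda$.
His Conjecture~6.1 says that if $V$ is the irreducible module $D^\mu$
then $W = D^\lambda$.
He noted that the generic complex case follows from Lawrence's work,
and examined the partitions $(n)$, $(n-1,1)$ and $(n-2,2)$ at roots of unity.

This paper has three main results.
Theorem~\ref{thm:specht} extends the theorem of \cite{sB02}
to all Specht modules.
Theorem~\ref{thm:simple} constructs every $D^\lambda$
as the image of homology in Borel-Moore homology,
in any characteristic and for any $q \neq 1$.
Theorem~\ref{thm:conj} shows that the conjecture of \cite{sB04}
is true when $n \le 2\lambda_1+1$,
but can fail as soon as $n = 2\lambda_1+2$.
For example, $W$ is reducible when $\lambda = (3,3,2)$ and $q = \sqrt{-1}$.
Thus Theorem~\ref{thm:simple} can be read as a corrected form of the conjecture:
one should pass to the image once, after all the rows have been added.

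The proofs take place in an induced representation,
which we locate in relative homology in Section~\ref{sec:induced}.
In Section~\ref{sec:cycles} we build two kinds of cycle.
The first generalises the genus two surface of \cite{sB02},
and represents the generator of the Specht module.
The second lies in the boundary of the configuration space,
and gives the equations that define the Specht module.

We fix a domain $R$ and a unit $q \neq 1$ of $R$.
Let $D \subset \C$ be the closed unit disk,
and let $D_n$ be $D$ with real interior points $p_1 < \dots < p_n$ removed.
The braid group $B_n$ acts on $D_n$ by mapping classes,
with $\sigma_i$ an anticlockwise half twist.

\section{Definitions}

\subsection{The Hecke algebra}

The Hecke algebra $\cH_n$ is the quotient of $RB_n$
by the relations $(\sigma_i-1)(\sigma_i+q) = 0$.
As in \cite{sB04}, its usual generators are $T_i = q\sigma_i^{-1}$.
We use the modules of Dipper and James \cite{DJ86}, in the following form.

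Let $\lambda = (\lambda_1,\dots,\lambda_k)$ be a partition of $n$.
The permutation module $M^\lambda$ has as a basis the words $w = w_1 \dots w_n$
in which the letter $j$ occurs $\lambda_j$ times.
If $s_i$ exchanges positions $i$ and $i+1$, the action is
\begin{equation}
\label{eq:words}
\sigma_i w =
\begin{cases}
w & \text{if } w_i = w_{i+1}, \\
s_i w & \text{if } w_i > w_{i+1}, \\
q\, s_i w + (1-q) w & \text{if } w_i < w_{i+1}.
\end{cases}
\end{equation}
Let $\inv(w)$ be the number of inversions of $w$.
(The basis in \cite{DJ86} consists of the elements $q^{\inv(w)}w$.)
Give $M^\lambda$ the bilinear form
in which distinct words are orthogonal and $\langle w,w \rangle = q^{-\inv(w)}$.
Each $\sigma_i$ is self-adjoint.

Divide $1,\dots,n$ into consecutive {\em blocks}
whose lengths are the column lengths of $\lambda$.
Let $G_\lambda$ be the group of permutations preserving each block, and put
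$$y_\lambda = \sum_{g \in G_\lambda} (-1)^{l(g)} \sigma_g \in RB_n,$$
where $l(g)$ is the length of $g$
and $\sigma_g$ is the positive braid given by a reduced word.
To a block of length $c$, assign the alternating sum
of all rearrangements of the word $12 \dots c$.
Let $z_\lambda \in M^\lambda$ be the concatenation of these sums.
Then $\sigma_i z_\lambda = -q z_\lambda$ whenever $s_i \in G_\lambda$.
The {\em Specht module} is $S^\lambda = \cH_n z_\lambda$.

Over a field, let $D^\lambda = S^\lambda/(S^\lambda \cap (S^\lambda)^\perp)$.
Let $e$ be the least positive integer with $1+q+\dots+q^{e-1} = 0$,
or $\infty$ if there is none.
For $q \neq 1$ this is the order of $q$.
A partition is {\em $e$-regular} if it does not have $e$ equal parts.
We need the following results of \cite{DJ86}, which are also valid for $q=1$.

\begin{itemize}
\item[(S1)]
As an $R$-module, $S^\lambda$ is a free direct summand of $M^\lambda$,
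compatible with change of ring.
There is a unit $c$ such that
$y_\lambda x = c\langle x,z_\lambda \rangle z_\lambda$ for all $x \in M^\lambda$.
In particular $z_\lambda \in y_\lambda M^\lambda$.
\item[(S2)]
Over a field, $D^\lambda \neq 0$ exactly when $\lambda$ is $e$-regular,
and these are the distinct irreducible modules.
Every composition factor of $M^\lambda$
is a $D^\kappa$ with $\kappa$ dominating $\lambda$,
and a nonzero $D^\lambda$ occurs once.
\item[(S3)]
For $1 \le d < k$ and $1 \le r \le \lambda_{d+1}$,
let $\theta_{d,r} = \sum q^{\inv(w)} w$,
summed over the words obtained from $1^{\lambda_1} \dots k^{\lambda_k}$
by rearranging the consecutive letters $d^{\lambda_d}(d+1)^r$.
Over a field, the $\theta_{d,r}$ generate the $\cH_n$-module $(S^\lambda)^\perp$.
\end{itemize}
Here (S3) is the kernel intersection theorem \cite[Theorem 7.5]{DJ86}
in dual form; see also \cite[Theorem 2.3]{sL11}.

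\begin{lem}
\label{lem:regular}
We have $z_\lambda \in y_\lambda S^\lambda$
if $R$ is a field and $\lambda$ is $e$-regular,
or if $R$ is arbitrary and $\lambda$ has distinct parts.
\end{lem}

\begin{proof}
By (S1) we need $\langle S^\lambda,z_\lambda \rangle$ to be the unit ideal.
Over a field this says that $D^\lambda \neq 0$.
If $\lambda$ has distinct parts then $D^\lambda \neq 0$
over every residue field of $R$,
so the ideal lies in no maximal ideal.
\end{proof}

From now on $\mu = (\lambda_2,\dots,\lambda_k)$,
and $m = n-\lambda_1$ whenever a partition $\lambda$ is under discussion.
We write the words of $M^\mu$ in the letters $2,\dots,k$.

\subsection{The homology modules}

Let $C$ be the space of $m$-element subsets of $D_n$,
and let $V$ be an $RB_m$-module.
A loop in $C$ has a total winding number $w$ around the punctures.
On forgetting the punctures it gives a braid $\beta \in B_m$,
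with exponent sum $b$, say.
We define a local system on $C$, also called $V$,
by giving this loop the monodromy
$$q^w (-q^{-1})^b \beta.$$
Thus a half twist of two neighbouring points acts by
$\tau_i = -q^{-1}\sigma_i$.
If $V$ is an $\cH_m$-module then $(1-\tau_i)(1+q\tau_i) = 0$,
and we have the local system of \cite[Section 6]{sB04}.

Let $\nu_\epsilon$ consist of the configurations
having a point within $\epsilon$ of a puncture or of another point.
The Borel-Moore homology $H_m^\BM(C;V)$
is $H_m(C,\nu_\epsilon;V)$ for any sufficiently small $\epsilon$.
Let $\partial^- D$ be the closed lower semicircle,
and let $C^-$ consist of the configurations that meet it.
We also use both kinds of homology relative to $C^-$ and to $\partial C$.
The group $B_n$ acts on all these modules,
a mapping class being lifted to the local system
so that it is the identity over configurations contained in $\partial D$.

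The configurations in the closed lower half disk
whose points have distinct real parts form a contractible set.
Over this set we identify the local system with $V$.
Suppose $\alpha_1,\dots,\alpha_m$ are disjoint oriented arcs
that start in the lower half disk, in order from left to right.
We write $\alpha_1 \times \dots \times \alpha_m \otimes v$
for the cube of configurations with one point on each arc,
with coefficient $v$ at its initial corner.

\section{An induced representation}
\label{sec:induced}

\subsection{Arcs and lassos}

Let $\gamma_j$ be the vertical arc going up from $\partial^- D$ to $p_j$.
A {\em lasso} around $\gamma_j$ is an arc with both ends on $\partial^- D$
that runs anticlockwise around a thin neighbourhood of $\gamma_j$.
Let $\pi = (\pi_1,\dots,\pi_n)$ be non-negative integers with sum $m$.
Let $\gamma_\pi$ be the set of configurations with $\pi_j$ points on each $\gamma_j$.
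Let $\ell_\pi$ be the product of $m$ lassos,
of which $\pi_j$ are nested around $\gamma_j$.

Bases of the following kind are well known;
see \cite{sB04}, \cite{jM22}, \cite{AP20} and \cite{BM24}.

\begin{lem}
\label{lem:basis}
For every $RB_m$-module $V$,
$$H_m(C,C^-;V) = \bigoplus_\pi \ell_\pi \otimes V,
\qquad
H_m^\BM(C,C^-;V) = \bigoplus_\pi \gamma_\pi \otimes V,$$
each summand being a copy of $V$.
The map $H_m^\BM(C;V) \to H_m^\BM(C,C^-;V)$ is injective.
\end{lem}

\begin{proof}
Use a bar for complex conjugation, and let $X = \bigcup_\pi \bar\gamma_\pi$.
This is a closed submanifold of codimension $m$ with contractible components.
Let points flow vertically downwards,
at a speed that vanishes exactly on the arcs $\bar\gamma_j$,
until one of them reaches $\partial^- D$.
This deformation retracts $C \setminus X$ onto $C^-$.
Since $\ell_\pi$ meets $X$ transversely in a single point,
which lies in $\bar\gamma_\pi$,
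the Thom isomorphism gives the first formula.
Likewise $H^m(C,\overline{C^-};V)$ is a sum of copies of $V$
given by the Thom classes of the $\gamma_\pi$.
Poincar\'e-Lefschetz duality turns this into the second formula.

By \cite[Lemma 3.1]{sB04}, $H_m^\BM(C;V)$ is a sum of copies of $V$,
one for each distribution of $m$ points among the edges $(p_j,p_{j+1})$.
Push each edge down to touch $\partial^- D$,
so that it breaks into $\gamma_{j+1}$ and the reverse of $\gamma_j$.
A given summand maps isomorphically to the summand
in which the points of each $(p_j,p_{j+1})$ lie on $\gamma_{j+1}$,
modulo summands with smaller $\sum j\pi_j$.
Injectivity follows.
\end{proof}

The next calculation is that of \cite[Lemma 4.5]{sB02}
and \cite[Theorem 5.1]{sB04}.

\begin{lem}
\label{lem:moves}
Consider a product of disjoint arcs in $H_m^\BM(C,C^-;V)$,
with coefficient $v$.
\begin{enumerate}
\item A lasso around $\gamma_j$ that encloses no other arc
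may be replaced by $(1-q)\gamma_j$.
\item If the $i$th and $(i+1)$st arcs are parallel copies of $\gamma_j$,
and $\tau_i v = v$, then the class is zero.
\item If the $i$th arc is $\gamma_j$,
the next is a lasso enclosing only this arc,
and $V$ is an $\cH_m$-module, then the class is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Cut a lasso where it passes close to $p_j$.
It becomes two parallel copies of $\gamma_j$,
the second reversed and with its coefficient multiplied by $q$.
This proves (1).

In (2), cut the square along its diagonal, which lies in $\nu_\epsilon$.
Each half is the triangle of pairs of points on $\gamma_j$.
The halves have opposite orientations
and their coefficients differ by $\tau_i$, so they cancel.

In (3), cutting the lasso gives two squares as in (2).
They have the same orientation,
since two factors are exchanged and one is reversed.
Between the first square and the second,
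one point passes over both $p_j$ and the other point.
The total coefficient is therefore $(1+q\tau_i)v$,
which is fixed by $\tau_i$.
\end{proof}

\subsection{The action of the braid group}

Now let $V$ be an $\cH_m$-module that is free over $R$.
Identify an $m$-element subset $J \subset \{1,\dots,n\}$
with its indicator sequence, and put
$$I(V) = \bigoplus_J \gamma_J \otimes V \subset H_m^\BM(C,C^-;V).$$
Define $\rho \colon H_m(C,C^-;V) \to I(V)$
by $\rho(\ell_J \otimes v) = \gamma_J \otimes v$,
and $\rho(\ell_\pi \otimes v) = 0$ if some $\pi_j \ge 2$.
By Lemma~\ref{lem:moves},
the natural map to $H_m^\BM(C,C^-;V)$ is $(1-q)^m \rho$.
(This is why $q=1$ is excluded.)
Hence $I(V)$ is invariant under $B_n$, and $\rho$ is equivariant.
We also write $\rho$ for the resulting map on $H_m(C;V)$, and put
$$Z(V) = \rho(H_m(C;V)) \subset I(V).$$
By Lemma~\ref{lem:basis},
the image of $H_m(C;V)$ in $H_m^\BM(C;V)$ is $(1-q)^m Z(V) \cong Z(V)$.

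\begin{lem}
\label{lem:action}
The element $\sigma_i(\gamma_J \otimes v)$ is equal to
$$
\begin{cases}
\gamma_J \otimes v & \text{if } i,i+1 \notin J, \\
\gamma_{s_iJ} \otimes v & \text{if } i \in J,\ i+1 \notin J, \\
q\gamma_{s_iJ} \otimes v + (1-q)\gamma_J \otimes v
  & \text{if } i \notin J,\ i+1 \in J, \\
\gamma_J \otimes \sigma_h v
  & \text{if $i,i+1$ are the $h$th and $(h+1)$st elements of $J$}.
\end{cases}
$$
\end{lem}

\begin{proof}
The half twist takes $\gamma_i$ to $\gamma_{i+1}$,
and fixes $\gamma_j$ for $j \neq i,i+1$.
It takes $\gamma_{i+1}$ to an arc that passes over $p_{i+1}$
from right to left and ends at $p_i$.
Push this arc down to $\partial^- D$ between the two punctures.
It breaks into a lasso around $\gamma_{i+1}$, followed by $\gamma_i$.
The first three cases now follow from Lemma~\ref{lem:moves}(1).
In the last case the lasso contributes zero, by Lemma~\ref{lem:moves}(3).
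The remaining term has factors $\gamma_{i+1} \times \gamma_i$
and coefficient $q\tau_h v$.
Exchanging the factors gives $-q\tau_h v = \sigma_h v$.
\end{proof}

Thus $I(V)$ is the $\cH_n$-module induced from
the $\cH_m \otimes \cH_{n-m}$-module $V \otimes S^{(n-m)}$.
The functor $I$ is exact.
Comparison with (\ref{eq:words}) shows that
$$I(M^\mu) = M^\lambda,$$
where $\gamma_J \otimes w$ is the word with $w$ in the positions $J$
and the letter $1$ elsewhere.

\subsection{An intersection pairing}

Here we work over a field, with finite-dimensional modules.
For a representation $V$ of a braid group, let $V^T$ be the dual space,
with each $\sigma_i$ acting by its transpose.
The bilinear forms identify $M^\mu$ and $D^\mu$ with their transposes.

Complex conjugation inverts winding numbers and half twists,
so it carries the local system $V^T$ to the dual of the local system $V$.
The intersection number of $x$ with $\bar y$ therefore defines compatible pairings
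\begin{gather}
H_m(C,C^-;V) \times H_m^\BM(C,C^-;V^T) \to R, \label{eq:half} \\
H_m(C;V) \times H_m^\BM(C,\partial C;V^T) \to R. \label{eq:full}
\end{gather}
They are natural in $V$, and perfect by Poincar\'e-Lefschetz duality.
Intersection numbers are invariant under $B_n$,
and conjugation inverts $\sigma_i$, so each $\sigma_i$ is self-adjoint.

\begin{lem}
\label{lem:pairing}
For an $\cH_m$-module $V$, the pairing (\ref{eq:half}) induces,
through $\rho$, a perfect pairing of $I(V)$ with $I(V^T)$.
For $V = M^\mu$ it is a nonzero multiple of the form on $M^\lambda$.
The kernel of $I(V^T) \to H_m^\BM(C,\partial C;V^T)$ is $Z(V)^\perp$.
\end{lem}

\begin{proof}
The cube $\ell_\pi$ misses $\bar\gamma_J$ unless $\pi = J$,
when they meet once.
On both $\ell_J$ and $\bar\gamma_J$ the points keep distinct real parts,
so no braiding occurs.
Thus $\ell_J \otimes v$ pairs with $\gamma_J \otimes \phi$
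to give $c_J \phi(v)$, where $c_J$ is a unit independent of $V$.
By self-adjointness and Lemma~\ref{lem:action},
$c_J$ is a constant times $q^{\sum_{j \in J} j}$.
This proves the first two statements.
The last holds because (\ref{eq:full}) is perfect.
\end{proof}

\section{Some cycles}
\label{sec:cycles}

\subsection{Closing up a cube}

Choose $m$ of the edges $[p_j,p_{j+1}]$, oriented to the right,
and call them $\alpha_1,\dots,\alpha_m$ from left to right.
Say that $i$ is a {\em corner} if $\alpha_i$ and $\alpha_{i+1}$ share an endpoint.
Say that a set of corners is {\em sparse}
if it contains no two consecutive integers.

\begin{lem}
\label{lem:cube}
Let $V$ be any $RB_m$-module.
Suppose we are given $u_A \in V$ for every sparse set $A$, such that
$$(1-\sigma_i)u_A = u_{A \setminus \{i\}} \quad \text{for all } i \in A.$$
Then $(1-q)^m \alpha_1 \times \dots \times \alpha_m \otimes u_\emptyset$
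lies in the image of $H_m(C;V) \to H_m^\BM(C;V)$.
\end{lem}

For two edges and one corner, the cycle below is in effect
the genus two surface of \cite[Section 3.3]{sB02}.
The use of a rotation is taken from there.

\begin{proof}
Write $\alpha_i = [p,p']$.
Let $\alpha_i^0$ be the segment from $x_i = p+\epsilon$ to $x'_i = p'-\epsilon$.
Let $a_i$ and $a'_i$ be the anticlockwise circles based at $x_i$ and $x'_i$,
with diameters $[p-\epsilon/2,p+\epsilon]$ and $[p'-\epsilon,p'+\epsilon/2]$.
These five cells span a chain complex $P_i$ with
$$\partial\alpha_i^0 = x'_i-x_i, \qquad
\partial a_i = (q-1)x_i, \qquad
\partial a'_i = (q-1)x'_i.$$
It contains the cycle $f_i = (1-q)\alpha_i^0 + a'_i - a_i$.
We will define a chain map $\Phi$ from $P_1 \otimes \dots \otimes P_m$
to the chains of $C$ with coefficients in $V$.

A product of cells is a chain in $C$, on which the real parts stay in order,
unless it contains $a'_i \otimes a_{i+1}$ for some corner $i$.
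At a corner, the formal boundary
$$c_i = \partial(a'_i \otimes a_{i+1})
      = (q-1)(x'_i \times a_{i+1} - a'_i \times x_{i+1})$$
is still a cycle of pairs of distinct points.
Rotate it anticlockwise through half a turn about the common puncture.
This exchanges $x'_i$ with $x_{i+1}$ and $a'_i$ with $a_{i+1}$,
and multiplies the coefficient by $q\tau_i = -\sigma_i$.
So it takes $c_i \otimes v$ to $c_i \otimes \sigma_i v$.
The track of the rotation is a $2$-chain $h_i$,
whose points stay within $\epsilon$ of the puncture, with
$$\partial(h_i \otimes v) = c_i \otimes (1-\sigma_i)v.$$

Given a product of cells,
let $A$ be the set of corners at which it contains $a'_i \otimes a_{i+1}$.
This set is sparse.
Define $\Phi$ by replacing each such pair with $h_i$
and using the coefficient $u_A$.
Taking the boundary of a factor outside these pairs does not change $A$.
Taking the boundary of the pair at $i$ removes $i$ from $A$,
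which agrees with the formula for $\partial h_i$ by our hypothesis.
Hence $\Phi$ is a chain map.

Now $\Phi(f_1 \otimes \dots \otimes f_m)$ is a cycle.
All of its terms lie in $\nu_{2\epsilon}$, except for
$(1-q)^m \alpha_1^0 \times \dots \times \alpha_m^0 \otimes u_\emptyset$.
\end{proof}

\subsection{The generator of the Specht module}

\begin{lem}
\label{lem:lower}
Let $f \colon U \to M^\mu$ be a map of $RB_m$-modules
such that $z_\mu \in f(y_\mu U)$.
Then the image of $\rho f_* \colon H_m(C;U) \to M^\lambda$ contains $S^\lambda$.
If $1+q$ is a unit, the same conclusion holds for the inclusion of $U = S^\mu$.
\end{lem}

\begin{proof}
Take the edges $[p_j,p_{j+1}]$ with $j$ and $j+1$ in the same block of $\lambda$.
There are $m$ of them, and $i$ is a corner exactly when $s_i \in G_\mu$.
In the first case choose $v$ with $f(y_\mu v) = z_\mu$, and let
$$u_A = \sum_g (-1)^{l(g)} \sigma_g v,$$
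summed over the $g \in G_\mu$ such that $l(s_i g) > l(g)$ for all $i \in A$.
The $s_i$ with $i \in A$ commute,
so pairing $g$ with $s_i g$ gives $(1-\sigma_i)u_A = u_{A \setminus \{i\}}$.
In the second case let $u_A = (1+q)^{-|A|} z_\mu$.
Either way, Lemma~\ref{lem:cube} shows that the image of $\rho f_*$
contains $\alpha_1 \times \dots \times \alpha_m \otimes z_\mu$.

Replace each edge $[p_j,p_{j+1}]$ by $\gamma_{j+1}-\gamma_j$ and expand.
Since $\tau_i z_\mu = z_\mu$ at each corner,
the terms that use a puncture twice vanish by Lemma~\ref{lem:moves}(2).
Each remaining term omits one puncture from each block,
and omitting the $h$th contributes the sign $(-1)^{h-1}$.
This is the expansion of $z_\lambda$
according to the positions of the letter $1$.
So the image contains $z_\lambda$, and hence $S^\lambda$.
\end{proof}

\subsection{Cycles in the boundary}

The simplices in the next proof are the topological divided powers
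of \cite{jM22}; see also \cite{FW91}.

\begin{lem}
\label{lem:theta}
For $1 \le r \le \lambda_2$,
the element $(1-q)^r\theta_{1,r}$ of $M^\lambda = I(M^\mu)$
maps to zero in $H_m^\BM(C,\partial C;M^\mu)$.
\end{lem}

\begin{proof}
It is enough to work over $\Z[q^{\pm 1}]$.
Let $v \in M^\mu$ be the weakly increasing word.
Each of $\tau_1,\dots,\tau_{r-1}$ multiplies $v$ by $-q^{-1}$.
Let $\beta$ be the upper semicircle, oriented from left to right,
and let $\Delta$ be the simplex of $r$-element subsets of $\beta$.
Put $J_0 = \{\lambda_1+r+1,\dots,n\}$ and
$$\xi = \Delta \times \gamma_{J_0} \otimes v \in H_m^\BM(C,C^-;M^\mu).$$
This class is supported in $\partial C$.
We show that it is a unit times $(1-q)^r\theta_{1,r}$.

Replace $\Delta$ by the product of $r$ parallel copies of $\beta$.
The resulting cube breaks into $r!$ simplices,
according to the order of the points along $\beta$.
Each exchange contributes a sign and a half twist,
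so $\xi$ is multiplied by a unit times $\sum_g q^{l(g)}$,
summed over the permutations of $r$ letters.
If we also replace the arcs of $\gamma_{J_0}$ by lassos,
we get a class from $H_m(C,C^-;M^\mu)$.
Thus a nonzero multiple of $\xi$ lies in $I(M^\mu)$.
By Lemma~\ref{lem:basis}, so does $\xi$.

It remains to find the components of $\xi$ along the $\gamma_J$.
Push $\beta$ down between the punctures, cutting it into $n$ reversed lassos.
Then $\Delta$ breaks up according to the number of points on each.
The only pieces that contribute to a $\gamma_J$ have one point
on each of the lassos in an $r$-element set $L \subset \{1,\dots,\lambda_1+r\}$.
A point on the $j$th lasso has passed clockwise over $j-1$ punctures,
and so contributes $q^{1-j}(1-q^{-1})\gamma_j$.
Up to a unit, therefore,
$$\xi = (1-q)^r \sum_L q^{-\sum_{j \in L} j}\, \gamma_{L \cup J_0} \otimes v.$$
The words in this sum are those of $\theta_{1,r}$,
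and their inversion numbers are a constant minus $\sum_{j \in L} j$.
\end{proof}

\section{The Specht modules}

We can now extend \cite[Theorem 5.1]{sB02} to an arbitrary partition.

\begin{thm}
\label{thm:specht}
Let $R$ be a domain, let $q \neq 1$ be a unit of $R$,
and let $\lambda$ be a partition of $n$.
\begin{enumerate}
\item If $1+q$ is a unit, or if $\mu$ has distinct parts, then the image of
$$H_m(C;S^\mu) \to H_m^\BM(C;S^\mu)$$
is isomorphic to $S^\lambda$.
\item In all cases, the image of $H_m(C;M^\mu) \to H_m^\BM(C;M^\mu)$
meets $H_m^\BM(C;S^\mu)$ in a submodule isomorphic to $S^\lambda$.
\end{enumerate}
\end{thm}

For $\lambda = (n-m,m)$ the hypothesis of (1) always holds,
and the local system has rank one, with half twists acting by $t = -q^{-1}$.
There are no corners,
so the cycles we use are tori that are defined for indeterminate $t$.
It therefore makes no difference to the image
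whether $t$ is specialised before or after taking homology.
For $m=2$ we recover the theorem of \cite{sB02},
with the conditions on $q$ reduced to $q \neq 1$,
as anticipated in \cite[Section 6.3]{sB04}.

The hypothesis in (1) cannot simply be deleted.
When $q=-1$ the modules $S^{(2)}$ and $S^{(1,1)}$ are isomorphic,
whereas $S^{(n-2,2)}$ and $S^{(n-2,1,1)}$ have different ranks.

\begin{lem}
\label{lem:upper}
$Z(M^\mu) \cap I(S^\mu) = S^\lambda$.
In particular $Z(S^\mu) \subset S^\lambda$.
\end{lem}

\begin{proof}
By (S1) and Lemma~\ref{lem:lower}, $S^\lambda \subset Z(M^\mu)$.
The expansion of $z_\lambda$ used there
also shows that $S^\lambda \subset I(S^\mu)$.

For the converse we may pass to the field of fractions,
since $S^\lambda$ is a direct summand of $M^\lambda$.
By Lemmas \ref{lem:pairing} and \ref{lem:theta},
$Z(M^\mu)$ is orthogonal to every $\theta_{1,r}$.
For $d \ge 2$, (S3) applied to $\mu$ shows that
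$\theta_{d,r} \in I((S^\mu)^\perp)$,
which is orthogonal to $I(S^\mu)$.
The intersection is thus a submodule orthogonal to all the $\theta_{d,r}$.
By (S3) it lies in $S^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:specht}]
Under either hypothesis of (1),
Lemmas \ref{lem:regular} and \ref{lem:lower} give $S^\lambda \subset Z(S^\mu)$.
Lemma~\ref{lem:upper} gives equality.

The functor $H_m^\BM(C;\cdot)$ is exact by \cite[Lemma 3.1]{sB04}.
Apply the injectivity in Lemma~\ref{lem:basis} to $M^\mu/S^\mu$.
It shows that an element of $(1-q)^m Z(M^\mu)$ lies in $H_m^\BM(C;S^\mu)$
exactly when it lies in $I(S^\mu)$.
So (2) follows from Lemma~\ref{lem:upper}.
\end{proof}

\section{The irreducible modules}

For the rest of the paper $R$ is a field.
Put $m_i = \lambda_{i+1}+\dots+\lambda_k$ and $N = m_1+\dots+m_{k-1}$,
and let $c_0 = \{p_1,\dots,p_n\}$.
Let $C_\lambda$ be the space of sequences $(c_1,\dots,c_{k-1})$,
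where $c_i$ is an $m_i$-element subset of the {\em open} disk
and $c_i \cap c_{i-1} = \emptyset$.
This is a $2N$-manifold without boundary.

Let $\cL$ be the rank one local system on $C_\lambda$
with monodromy $q^w(-q^{-1})^b$.
Here $w$ is the winding number of $\prod (x-x')$,
taken over all $i \ge 1$, $x \in c_i$ and $x' \in c_{i-1}$,
and $b$ is the total exponent sum of the braids traced by $c_1,\dots,c_{k-1}$.
The group $B_n$ acts on homology as before,
using homeomorphisms that are the identity near $\partial D$.

\begin{thm}
\label{thm:simple}
For every field, every unit $q \neq 1$, and every partition $\lambda$,
the image of
$$H_N(C_\lambda;\cL) \to H_N^\BM(C_\lambda;\cL)$$
is isomorphic to $D^\lambda$.
\end{thm}

In particular the image is irreducible if $\lambda$ is $e$-regular,
and zero otherwise.
Local systems of this kind come from
Schechtman and Varchenko \cite{SV91} and Lawrence \cite{rL96}.
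Over $\C$ there is a similar description of conformal blocks,
which correspond to the partitions in the fundamental alcove;
see \cite{BF23}, \cite{BFM23} and the references there,
and \cite{BF26} for related work on quantum groups.
Theorem~\ref{thm:simple} places no restriction
on the partition or the characteristic.

\subsection{Adding a row}

\begin{defn}
A map of finite-dimensional $B_n$-modules has {\em type $\lambda$}
if it is a composite of $B_n$-maps
$$U \xrightarrow{f} S^\lambda \to (S^\lambda)^T \xrightarrow{g} U',$$
where the middle map is given by the bilinear form,
and where $f$ is surjective and $g$ is injective if $\lambda$ is $e$-regular.
\end{defn}

The image of such a map is isomorphic to $D^\lambda$.
(If $\lambda$ is not $e$-regular then the middle map is zero.)

\begin{lem}
\label{lem:type}
If $U \to U'$ has type $\mu$, then the induced map
$$H_m(C;U) \to H_m^\BM(C,\partial C;U')$$
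has type $\lambda$.
\end{lem}

\begin{proof}
We have maps $f \colon U \to S^\mu$ and $g^T \colon (U')^T \to S^\mu$.
By Lemma~\ref{lem:upper}, composing the induced maps with $\rho$ gives
$$F \colon H_m(C;U) \to S^\lambda, \qquad
  G \colon H_m(C;(U')^T) \to S^\lambda.$$
If $\lambda$ is $e$-regular then so is $\mu$, and $f$ and $g^T$ are surjective.
Then $F$ and $G$ are surjective,
by Lemmas \ref{lem:regular} and \ref{lem:lower}.

The pairing (\ref{eq:full}) identifies $H_m^\BM(C,\partial C;U')$
with $H_m(C;(U')^T)^T$.
By naturality, the pairing of $x' \in H_m(C;(U')^T)$
with the image of $x \in H_m(C;U)$
can be computed after mapping both sets of coefficients to $M^\mu$.
By Lemma~\ref{lem:pairing} it is $c\langle Gx',Fx \rangle$
for a constant $c \neq 0$.
So $F$ and $cG^T$ give the required factorisation.
\end{proof}

\subsection{Proof of the theorem}

We show by induction on the number of rows
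that the map in Theorem~\ref{thm:simple} has type $\lambda$.
If there is one row then $C_\lambda$ is a point, and this is clear.

Otherwise, projection to $c_1$ makes $C_\lambda$ a fibre bundle
over the interior of $C$, with fibre $C_\mu$.
Let $U = H_{N-m}(C_\mu;\cL)$ and $U' = H_{N-m}^\BM(C_\mu;\cL)$.
A loop in the base acts on these by its braid in $B_m$,
multiplied by the part of the monodromy of $\cL$
that involves only $c_0$ and $c_1$.
So they form precisely the local systems that we call $U$ and $U'$.

By Poincar\'e duality, the map in the theorem is the map $H_c^N \to H^N$
from compactly supported to ordinary cohomology.
The base and the fibre are homeomorphic to smooth affine varieties
of complex dimensions $m$ and $N-m$.
With any local coefficients, their cohomology vanishes above these degrees,
and their compactly supported cohomology vanishes below them.
Thus each of the two Leray spectral sequences
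has a single term of total degree $N$, in bidegree $(m,N-m)$,
and no differential meets it.
Forgetting supports gives a map of spectral sequences,
which identifies our map with
$$H_m(C;U) \to H_m^\BM(C,\partial C;U').$$
This identification respects $B_n$.
Indeed, on the fibre over a configuration near $\partial D$,
a mapping class acts by a map isotopic to the identity,
since the fibre does not involve the $p_j$.
The map $U \to U'$ has type $\mu$ by induction,
so Lemma~\ref{lem:type} finishes the proof of Theorem~\ref{thm:simple}.

\section{Bigelow's conjecture}

Let $W_\lambda$ be the image of
$$H_m(C;D^\mu) \to H_m^\BM(C,\partial C;D^\mu).$$
Conjecture 6.1 of \cite{sB04} is that $W_\lambda \cong D^\lambda$.

\begin{thm}
\label{thm:conj}
Let $R$ be a field and let $q \neq 1$ be a unit of order $e$.
\begin{enumerate}
\item If $\lambda$ is $e$-regular then $D^\lambda$ occurs exactly once
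as a composition factor of $W_\lambda$.
\item If $n \le 2\lambda_1+1$ then $W_\lambda \cong D^\lambda$.
\item Suppose $3 \le e < \infty$ and $\lambda = (e-1,e-1,2)$,
so that $n = 2\lambda_1+2$.
Then $D^{(e,e)}$ is a composition factor of $W_\lambda$.
In particular $W_\lambda \not\cong D^\lambda$.
\end{enumerate}
\end{thm}

In (3), if $e=3$ then $D^\lambda$ is zero but $W_\lambda$ is not.
If $e \ge 4$ then $\lambda$ is $e$-regular and $W_\lambda$ is reducible.
The coefficients in \cite{sB04} are assumed to carry
an invariant Hermitian form.
We do not need this, but it holds in (3)
for $R = \C$ and $q = \exp(2\pi i/e)$,
when $D^{(e-1,2)}$ is one of the unitary representations of \cite{hW88}.
We do not determine $W_\lambda$ in general,
and we have no counterexample with $q=-1$.

By Lemma~\ref{lem:pairing}, if $Z = Z(D^\mu)$ then
\begin{equation}
\label{eq:W}
W_\lambda \cong Z/(Z \cap Z^\perp).
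\end{equation}
The issue is whether $Z$ contains anything that does not come from $S^\lambda$.

\subsection{A vanishing lemma}

\begin{lem}
\label{lem:vanish}
If $n \ge 2m-1$ then $H_i(C;V) = 0$
for every $i < m$ and every $RB_m$-module $V$.
\end{lem}

\begin{proof}
Let $\Sigma$ be a connected open planar surface
with $n$ distinguished punctures, and possibly other ends.
Let $F_m(\Sigma)$ be its ordered configuration space.
Take any local system in which moving one point
around a small circle about a distinguished puncture acts by $q$.
We claim that
$$H_i(F_m(\Sigma)) = 0 \quad \text{if } i < m \text{ and } i \le n-m.$$
The lemma then follows from the spectral sequence
of the covering of the unordered space by the ordered one.

We use induction on $m$, the case $m=0$ being vacuous.
We may assume $i \ge 0$, so $n \ge m$.
Project to the first point $x \in \Sigma$,
with fibre $F = F_{m-1}(\Sigma \setminus \{x\})$.
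The base is homotopy equivalent to a graph, and $H_{i-1}(F) = 0$ by induction.
So we need only show that $H_0(\Sigma;H_i(F)) = 0$.

Join $x$ to the distinguished punctures by arcs $\delta_1,\dots,\delta_n$
that meet only at $x$.
Let $O_j \subset F$ be the open set of configurations that miss $\delta_j$.
These sets cover $F$, because $m-1 < n$.
An intersection of $s+1$ of them has the form $F_{m-1}(\Sigma')$,
where $\Sigma'$ is connected and has $n-s-1$ distinguished punctures.
For $s \ge 1$ its homology in degree $i-s$ vanishes by induction, since
$$i-s < m-1, \qquad i-s \le (n-s-1)-(m-1).$$
By the Mayer-Vietoris spectral sequence,
$H_i(F)$ is spanned by cycles each lying in a single $O_j$.
Such a cycle misses a neighbourhood of the closed arc $\delta_j$.
It can stay still while $x$ travels along $\delta_j$,
around the puncture, and back.
This loop multiplies its class by $q \neq 1$,
so the class is zero in $H_0(\Sigma;H_i(F))$.
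\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}, parts (1) and (2)]
If $\mu$ is not $e$-regular then $W_\lambda = 0 = D^\lambda$.
Otherwise $Z(S^\mu) = S^\lambda$,
by Lemmas \ref{lem:regular}, \ref{lem:lower} and \ref{lem:upper}.
Let $Z_0 \subset Z$ be its image under $I(S^\mu) \to I(D^\mu)$.
This map preserves the forms,
so $Z_0/(Z_0 \cap Z_0^\perp) \cong D^\lambda$.
By (\ref{eq:W}), $D^\lambda$ is a subquotient of $W_\lambda$,
which in turn is a subquotient of $M^\lambda$.
Now (S2) gives (1).

The condition in (2) is equivalent to $n \ge 2m-1$.
Apply Lemma~\ref{lem:vanish} to the kernel of $S^\mu \to D^\mu$.
It shows that $H_m(C;S^\mu) \to H_m(C;D^\mu)$ is surjective.
Hence $Z = Z_0$, and (2) follows.
\end{proof}

\subsection{Two multiplicities}

We turn to part (3).
Here $n = 2e$ and $m = e+1$.
Put $V = D^{(e-1,2)}$, and let $V'$ be its restriction to $\cH_e$.
Both $I(V)$ and $I(V')$ are $\cH_{2e}$-modules,
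the second being formed with configurations of $e$ points.

We use some further standard facts; see \cite{DJ87}, \cite{gJ90} and \cite{aM99}.
In the Grothendieck group, Pieri's rule says that
$[I(S^\eta)] = \sum [S^\kappa]$, summed over the partitions $\kappa$ of $n$
with $\kappa_1 \ge \eta_1 \ge \kappa_2 \ge \eta_2 \ge \cdots$.
The decomposition numbers for blocks of weight one, and the branching rule, give
\begin{equation}
\label{eq:V}
[V] = [S^{(e-1,2)}] - [S^{(e+1)}], \qquad
[V'] = [S^{(e-1,1)}] + [S^{(e-2,2)}] - [S^{(e)}],
\end{equation}
where $S^{(e-2,2)}$ is omitted if $e=3$.
The {\em residue} of a box is its column minus its row, modulo $e$.
The joint generalised eigenspaces of the Jucys-Murphy elements
are indexed by sequences of residues.
In $S^\kappa$, the dimension of such a space is the number of standard tableaux
of shape $\kappa$ whose entries $1,\dots,n$ have the given residues.

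\begin{lem}
\label{lem:mult}
$D^{(e,e)}$ is a composition factor of $I(V)$, but not of $I(V')$.
\end{lem}

\begin{proof}
Fill the shape $(e,e)$ column by column.
This gives the residue sequence
$$0,\,-1,\;1,\,0,\;2,\,1,\;\dots,\;e-1,\,e-2.$$
Let $\chi(M)$ be the dimension of the corresponding generalised eigenspace in $M$.
This is additive on exact sequences.

We list the tableaux with this sequence and at most three rows.
At the shape $(j,j)$ we need residue $j$,
and the addable boxes have residues among $j$ and $-2$.
At $(j+1,j)$ we need $j-1$,
and they have residues among $j+1$, $j-1$ and $-2$.
Since $e \ge 3$, the only way to leave the column by column filling
is to start the third row, from $(e-2,e-2)$ or from $(e,e-1)$.
The first choice cannot be continued.
It needs residue $-3$ next,
whereas the first three rows offer only $-2$ and possibly $-1$.
So for $\kappa$ with at most three rows,
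$\chi(S^\kappa)$ is $1$ if $\kappa$ is $(e,e)$ or $(e,e-1,1)$,
and is $0$ otherwise.

By (S2), each composition factor of $S^{(e,e)}$ other than $D^{(e,e)}$
occurs in a different Specht module with at most two rows.
Hence $\chi(D^{(e,e)}) = 1$.
Among Specht modules with at most three rows, therefore,
$D^{(e,e)}$ occurs once in $S^{(e,e)}$,
some number $d \le 1$ of times in $S^{(e,e-1,1)}$, and nowhere else.
By (\ref{eq:V}) and Pieri's rule,
its multiplicities in $I(V)$ and $I(V')$ are $d$ and $d-1$.
The second cannot be negative, so $d=1$.
\end{proof}

\subsection{The extra cycles}

We use the boundary operator of \cite{FW91} and \cite{jM22}.
Take the boundary of a class in $H_m^\BM(C,C^-;V)$,
restrict it to the open subset of $C^-$
where exactly one point lies on $\partial^- D$,
and forget that point.
Since $\partial^- D$ is a compact interval fixed by $B_n$,
this defines a $B_n$-map to the corresponding module for $m-1$ points,
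with coefficients in $V'$.
The boundary of a cube $\gamma_J$ consists of cubes $\gamma_{J \setminus \{j\}}$,
so we obtain
$$E \colon I(V) \to I(V').$$
Absolute cycles have no boundary, so $Z = Z(V)$ lies in $\ker E$.

For an $\cH_{2e}$-module $M$, put
$$Y(M) = \{x \in M : \sigma_{2j-1}x = -qx \text{ for } j = 1,\dots,e\}.$$
These generators commute, and are diagonalisable because $q \neq -1$.
So $Y$ is an exact functor.

\begin{lem}
\label{lem:extra}
$Y(\ker E) = Y(Z)$.
\end{lem}

\begin{proof}
Let $\alpha_j = [p_{2j-1},p_{2j}]$, which represents $\gamma_{2j}-\gamma_{2j-1}$.
Decompose $I(V)$ according to the number of elements of $J$
in each pair $\{2j-1,2j\}$.
If a pair is empty then $\sigma_{2j-1}$ acts as the identity.
Otherwise, since $m = e+1$, one pair is full and the others have one element.
By Lemma~\ref{lem:action}, $Y(I(V))$ is therefore spanned by the classes
$$\xi_j(u) = \alpha_1 \times \dots \times \alpha_{j-1}
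  \times \gamma_{2j-1} \times \gamma_{2j}
  \times \alpha_{j+1} \times \dots \times \alpha_e \otimes u,$$
where $1 \le j \le e$ and $\sigma_j u = -qu$.
As $\tau_j u = u$, Lemma~\ref{lem:moves}(2)
allows us to replace the factor $\gamma_{2j}$ by $\alpha_j$.

We represent $\xi_j(u)$ by a compact chain.
Let $\alpha$ be a short real segment ending at $p_{2j-1}$ from the left.
Apply the construction in the proof of Lemma~\ref{lem:cube} to the edges
$\alpha_1,\dots,\alpha_{j-1},\alpha,\alpha_j,\dots,\alpha_e$,
with no circle at the left end of $\alpha$.
The only corner is $j$,
and we take $u_\emptyset = u$ and $u_{\{j\}} = u/(1+q)$.
Let $f_i$ be the cycle associated with $\alpha_i$.
For $\alpha$ we use the chain $(1-q)\alpha^0+a'$,
whose boundary is $q-1$ times its left endpoint.
Applying $\Phi$ to the product gives a chain
whose boundary is the torus $f_1 \times \dots \times f_e$ times that endpoint,
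with some coefficient.
Extend the chain by moving this point through the lower half disk,
avoiding the $f_i$, to $1 \in \partial^- D$.
The extended arc $\alpha$ is isotopic to $\gamma_{2j-1}$,
so the resulting chain represents $(1-q)^m \xi_j(u)$.

Taking linear combinations,
every $x \in Y(I(V))$ is represented by a compact chain with boundary
$$f_1 \times \dots \times f_e \times \{1\} \otimes v$$
for some $v \in V$.
Then $Ex = \pm(1-q)^e \alpha_1 \times \dots \times \alpha_e \otimes v$.
By Lemma~\ref{lem:basis}, this is zero only if $v=0$.
In that case the chain is an absolute cycle, so $x \in Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}, part (3)]
The image of $z_{(e,e)}$ is a nonzero element of $Y(D^{(e,e)})$.
By Lemma~\ref{lem:extra} and the exactness of $Y$,
$D^{(e,e)}$ is not a composition factor of $(\ker E)/Z$.
By Lemma~\ref{lem:mult} it is not one of $I(V)/\ker E$.
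So it does not occur in $I(V)/Z$.
Being isomorphic to its transpose,
it does not occur in $Z^\perp \cong (I(V)/Z)^T$ either.
But it does occur in $I(V)$, by Lemma~\ref{lem:mult}.
It must therefore occur in $Z/(Z \cap Z^\perp) \cong W_\lambda$.
\end{proof}

\end{document}
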